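\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm,mathrsfs}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{es}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\area}{\mathscr A}
\newcommand{\xva}{\bm{X}^\ast}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|{#1}\|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}

\title[Area minimizers and the bounded slope condition]{Area minimizers in the Heisenberg group and the bounded slope condition: a short proof}
\author{Claude}
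\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Pinamonti, Serra Cassano, Treu and Vittone: when the boundary datum satisfies the bounded slope condition, the sub-Riemannian area of $t$-graphs in the Heisenberg group has exactly one minimizer in $\BV$, which is a Lipschitz function. The proof rests on an elementary inequality that bounds the $L^1$ distance from a minimizer in terms of the excess of area.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^{2n}$ be a bounded open set with Lipschitz boundary. In the Heisenberg group $\bbH^n\equiv\R^{2n}_z\times\R_t$, the $t$-graph of $u\in\BV(\Omega)$ has sub-Riemannian area
\[
\area(u):=\int_\Omega|\nabla u+\xva|\ud\LL^{2n}+|D^su|(\Omega),
\]
see \cite{SCV}. Here $\xva(z):=2z^*$, where $z^*:=(-y,x)$ for $z=(x,y)\in\R^n\times\R^n$, and $Du=\nabla u\,\LL^{2n}+D^su$ is the Lebesgue decomposition of the derivative of $u$. This note concerns the minimization of $\area$ among functions with a given trace $\varphi$, when $\varphi$ satisfies the \emph{bounded slope condition} with constant $Q$ (the $Q$-B.S.C., see Definition \ref{def:bsc}).

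For such data, Pauls \cite{Pauls} constructed continuous Sobolev solutions in $\bbH^1$ by Riemannian approximation. Cheng, Hwang and Yang \cite{CHY} used elliptic regularization to obtain Lipschitz minimizers for $C^{2,\alpha}$ data on $C^{2,\alpha}$ parabolically convex domains, and they proved uniqueness in $W^{1,2}$. The following result is due to Pinamonti, Serra Cassano, Treu and Vittone \cite[Theorem 1.1]{PSTV}, whose proof yields the constant $Q+4\sup_{z\in\Omega}|z|$. The constant below is never larger.

\begin{teo}\label{teo:main}
Let $\Omega\subset\R^{2n}$ be a bounded open set with Lipschitz boundary. If $\varphi:\partial\Omega\to\R$ satisfies the $Q$-B.S.C., then there is exactly one solution $\hat u$ of
\begin{equation}\label{eq:problem}
\min\big\{\area(v):v\in\BV(\Omega),\ v_{|\partial\Omega}=\varphi\big\},
\end{equation}
and $\hat u$ is Lipschitz continuous with $\lip(\hat u)\le\overline Q:=Q+2\diam\Omega$.
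\end{teo}

The proof in \cite{PSTV} takes place in $\BV$. It starts from the existence theory of \cite{SCV} for the penalized functional
\[
\area_\varphi(v):=\area(v)+\int_{\partial\Omega}|v_{|\partial\Omega}-\varphi|\ud\HH^{2n-1}.
\]
The submodularity of the $\bbH$-perimeter provides a largest and a smallest minimizer, and a comparison principle for them. A separate uniqueness theorem in $\BV$ for affine data provides barriers. The two extremal minimizers are then shown to be Lipschitz, and a second uniqueness theorem identifies them. The only other proof we know of is contained in the extension by Don, Lussardi, Pinamonti and Treu \cite{DLPT} to integrands $g(\nabla u+\xva)$, which follows the same plan.

We replace this theory by a single inequality. If $u$ is a Lipschitz minimizer and $v$ is a Lipschitz competitor, then
\begin{equation}\label{eq:intro}
8n^2\norm{v-u}_{L^1}^2\le\norm{\nabla u+\xva}_{L^\infty}^2\;\area(v)\big(\area(v)-\area(u)\big).
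\end{equation}
We use \eqref{eq:intro} twice. First, it makes up for the lack of strict convexity, so that the classical Hilbert--Haar argument can be carried out among Lipschitz functions, where existence follows from the Arzel\`a--Ascoli theorem. Second, it does not involve the Lipschitz constant of $v$, so it extends to $v\in\BV(\Omega)$ by mollification. This shows at once that the Lipschitz solution minimizes in $\BV$ and that no other function does. All we need from the theory of $\BV$ functions is the trace and the extension by zero. As a by-product, we obtain the stability estimate \eqref{eq:stab}, which also shows that $\hat u$ is the only minimizer of $\area_\varphi$.

Several ingredients are borrowed. Minimizing under a gradient constraint and then showing that the constraint is inactive is the Hilbert--Haar method, see \cite{Miranda} and \cite[Chapter 1]{Giusti}. We use left translations, and the calibration of affine functions, as in \cite{PSTV}. The inequality \eqref{eq:intro} is a quantitative form of the uniqueness argument of \cite[Theorem B]{CHY} (see also \cite[Proposition 5.1]{PSTV}): both the one-sided first variation and the integration by parts against $(\nabla u+\xva)^*$ come from \cite{CHY}. Controlling the direction of $\nabla v+\xva$ by the square root of an energy gap is a familiar device. Moradifam and Orozco-Fernandez \cite{MO} use it to study stability under changes of the prescribed mean curvature; their $L^1$ estimates for minimizers assume that the drift is a gradient, which $\xva$ is not. Our contribution is \eqref{eq:intro} itself, which we have not found in the literature, and its use to bypass the study of $\BV$ minimizers.

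Section \ref{sec:bv} fixes the notation and proves an approximation lemma. Inequality \eqref{eq:intro} is established in Section \ref{sec:area}, and the comparison principle is deduced from it in Section \ref{sec:comp}. Theorem \ref{teo:main} is proved in Section \ref{sec:bsc}.

\section{Lipschitz functions and functions of bounded variation}\label{sec:bv}

Throughout, $U\subset\R^{2n}$ is a nonempty bounded open set, with no regularity assumed, while $\Omega$ is as in Theorem \ref{teo:main}. Integrals are taken with respect to $\LL^{2n}$ unless another measure is indicated.

We write $\lip_0(U)$ for the space of those $w\in\lip(\overline U)$ that vanish on $\partial U$. The extension of such a $w$ by zero is Lipschitz on $\R^{2n}$. Its gradient vanishes a.e.\ on $\{w=0\}$, in particular a.e.\ outside $U$, and hence $\lip(w)=\norm{\nabla w}_{L^\infty(U)}$.

We use the following standard facts, see \cite[Sections 5.3 and 5.4]{EG}. Each $w\in\BV(\Omega)$ has a trace $w_{|\partial\Omega}\in L^1(\partial\Omega,\HH^{2n-1})$, which depends linearly on $w$ and is the usual restriction if $w\in\lip(\overline\Omega)$. The extension of $w$ by zero belongs to $\BV(\R^{2n})$ and satisfies
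\begin{equation}\label{eq:trace}
|Dw|(\partial\Omega)=\int_{\partial\Omega}|w_{|\partial\Omega}|\ud\HH^{2n-1}.
\end{equation}

Approximation results of the next kind are well known (see e.g.\ \cite{Schmidt}). We include a direct proof.

\begin{lem}\label{lem:approx}
Let $p\in L^1(\Omega;\R^{2n})$ and $w\in\BV(\Omega)$. There are functions $w_\varepsilon\in C_c^\infty(\Omega)$ such that $w_\varepsilon\to w$ in $L^1(\Omega)$ as $\varepsilon\to0^+$ and
\begin{equation}\label{eq:approx}
\limsup_{\varepsilon\to0^+}\int_\Omega|p+\nabla w_\varepsilon|\le\int_\Omega|p+\nabla w|+|D^sw|(\Omega)+\int_{\partial\Omega}|w_{|\partial\Omega}|\ud\HH^{2n-1}.
\end{equation}
\end{lem}

\begin{proof}
Extend $p$ and $w$ by zero. The measure $\mu:=p\,\LL^{2n}+Dw$ is concentrated on $\overline\Omega$, and by \eqref{eq:trace} the right-hand side of \eqref{eq:approx} equals $|\mu|(\overline\Omega)$.

Choose finitely many nonnegative $\eta_i\in C_c^\infty(\R^{2n})$ with $\sum_i\eta_i=1$ on $\overline\Omega$, each supported either in $\Omega$ or in an open cylinder in which $\Omega$ is the epigraph of a Lipschitz function. For each $i$ there is a closed ball $B_i$ such that
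\[
(\overline\Omega\cap\spt\eta_i)+\varepsilon B_i\subset\Omega\qquad\text{for all small }\varepsilon>0.
\]
Indeed, any ball works in the first case; in the second, take a small ball centered at the upward unit vector of the cylinder. Let $\rho_i$ be a smooth probability density supported in $B_i$, put $\rho_{i,\varepsilon}:=\varepsilon^{-2n}\rho_i(\cdot/\varepsilon)$, and define
\[
w_\varepsilon:=\sum_i\rho_{i,\varepsilon}*(\eta_iw).
\]
Then $w_\varepsilon\in C_c^\infty(\Omega)$ for small $\varepsilon$, $w_\varepsilon\to w$ in $L^1$, and
\[
p+\nabla w_\varepsilon=\sum_i\rho_{i,\varepsilon}*(\eta_i\mu)+\Big[p+\sum_i\rho_{i,\varepsilon}*(w\nabla\eta_i-\eta_ip)\Big].
\]
The first sum has $L^1$ norm at most $\sum_i\int\eta_i\ud|\mu|=|\mu|(\overline\Omega)$. The term in brackets tends in $L^1$ to $p+w\sum_i\nabla\eta_i-p\sum_i\eta_i=0$.
\end{proof}

\section{An inequality for the area functional}\label{sec:area}

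For $u\in\lip(\overline U)$ we set
\[
Pu:=\nabla u+\xva,\qquad\area_U(u):=\int_U|Pu|.
\]
The map $z\mapsto z^*$ is a linear isometry with $z^*\cdot z=0$ and $z^{**}=-z$. Moreover,
\begin{equation}\label{eq:null}
\int_U(\nabla h)^*\cdot\nabla w=0\qquad\text{for all }h\in\lip(\overline U),\ w\in\lip_0(U).
\end{equation}
For $h\in C^\infty(\R^{2n})$ this holds because $\dive(\nabla h)^*=0$, by the symmetry of second derivatives. The general case follows by extending $h$ to a Lipschitz function on $\R^{2n}$ and mollifying.

\begin{prop}\label{prop:key}
Let $u\in\lip(\overline U)$ and $w\in\lip_0(U)$, and suppose that $\area_U(u)\le\area_U(u+sw)$ for all small $s>0$. Then $v:=u+w$ satisfies $\area_U(v)\ge\area_U(u)$ and
\[
8n^2\norm{v-u}_{L^1(U)}^2\le\norm{Pu}_{L^\infty(U)}^2\;\area_U(v)\big(\area_U(v)-\area_U(u)\big).
\]
\end{prop}

\begin{proof}
Put $p:=Pu$ and $q:=Pv$, so that $\nabla w=q-p$. Define a unit vector field $\nu$ as $p/|p|$ where $p\ne0$, as $q/|q|$ where $p=0\ne q$, and as a fixed unit vector elsewhere. In all three cases $p=|p|\nu$, and the right derivative of $s\mapsto|p+s(q-p)|$ at $s=0$ is $\nu\cdot q-|p|$. The difference quotients are bounded by $|\nabla w|$, so the hypothesis and dominated convergence give $\int_U\nu\cdot q\ge\area_U(u)$. Therefore
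\begin{equation}\label{eq:excess}
0\le\int_U\big(|q|-\nu\cdot q\big)\le\area_U(v)-\area_U(u).
\end{equation}

Next, $p^*=(\nabla u)^*-2z$ and $\dive(2z)=4n$. Using \eqref{eq:null} with $|w|\in\lip_0(U)$, an integration by parts, and $p^*\cdot p=0$, we get
\begin{equation}\label{eq:parts}
4n\int_U|w|=\int_Up^*\cdot\nabla|w|=\int_U\sgn(w)\,p^*\cdot q\le\norm{p}_{L^\infty(U)}\int_U|\nu^*\cdot q|.
\end{equation}

Finally, $\nu$ and $\nu^*$ are orthonormal, so
\[
(\nu^*\cdot q)^2\le|q|^2-(\nu\cdot q)^2\le2|q|\big(|q|-\nu\cdot q\big).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:excess},
\[
\Big(\int_U|\nu^*\cdot q|\Big)^2\le2\,\area_U(v)\big(\area_U(v)-\area_U(u)\big).
\]
Together with \eqref{eq:parts}, this is the assertion.
\end{proof}

\section{Constrained minimizers and the Comparison Principle}\label{sec:comp}

We constrain $Pu$ rather than $\nabla u$, because a bound on $Pu$ is preserved by the left translations of $\bbH^n$.

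\begin{defi}
Let $k>0$. A function $u\in\lip(\overline U)$ is \emph{$k$-minimal in $U$} if $|Pu|\le k$ a.e.\ in $U$, and $\area_U(u)\le\area_U(v)$ for every $v\in u+\lip_0(U)$ with $|Pv|\le k$ a.e.\ in $U$.
\end{defi}

\begin{lem}\label{lem:basic}
Let $k>0$.
\begin{enumerate}
\item[(i)] If $u$ is $k$-minimal in $U$ and $c\in\R$, then $u+c$ is $k$-minimal in every nonempty open set $V\subset U$.
\item[(ii)] If $u$ is $k$-minimal in $U$ and $\tau\in\R^{2n}$, then $u_\tau(z):=u(z+\tau)+2\tau^*\cdot z$ is $k$-minimal in $U-\tau$.
\item[(iii)] Every affine function $L$ with $|PL|\le k$ in $U$ is $k$-minimal in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), note that $P(u+c)=Pu$ and extend each variation $w\in\lip_0(V)$ by zero. Statement (ii) follows by a change of variables from the identity $P(v_\tau)(z)=(Pv)(z+\tau)$, valid for all $v\in\lip(\overline U)$.

For (iii), let $a:=\nabla L$ and $h(z):=|z-a^*/2|$. Then $PL(z)=2(z-a^*/2)^*$, so $(\nabla h)^*=PL/|PL|$ except at one point. By \eqref{eq:null}, every $w\in\lip_0(U)$ satisfies
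\[
\area_U(L+w)\ge\int_U(\nabla h)^*\cdot(PL+\nabla w)=\area_U(L).\qedhere
\]
\end{proof}

\begin{prop}[Comparison Principle]\label{prop:comp}
If $u$ and $v$ are $k$-minimal in $U$, then $\max_{\overline U}(v-u)=\max_{\partial U}(v-u)$.
\end{prop}

\begin{proof}
After adding a constant to $u$, we may assume that $\max_{\partial U}(v-u)=0$. Suppose that $V:=\{z\in U:v(z)>u(z)\}$ is nonempty. Then $w:=v-u$ belongs to $\lip_0(V)$. Both $u$ and $v$ are $k$-minimal in $V$, so $\area_V(u)=\area_V(v)$. For $0\le s\le1$ we have $|P(u+sw)|\le k$ a.e., and hence $\area_V(u)\le\area_V(u+sw)$. Proposition \ref{prop:key} now gives $v=u$ in $V$, a contradiction.
\end{proof}

\section{The Bounded Slope Condition and the main result}\label{sec:bsc}

\begin{defi}\label{def:bsc}
Let $Q>0$. A function $\varphi:\partial\Omega\to\R$ satisfies the \emph{$Q$-B.S.C.} if to each $z_0\in\partial\Omega$ one can associate affine functions $L^\pm_{z_0}$ with
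\[
L^-_{z_0}\le\varphi\le L^+_{z_0}\ \text{ on }\partial\Omega,\qquad L^\pm_{z_0}(z_0)=\varphi(z_0),\qquad|\nabla L^\pm_{z_0}|\le Q.
\]
\end{defi}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Set $M:=\overline Q+2\sup_{z\in\Omega}|z|$ and fix $k>M$.

\smallskip
\emph{Step 1: there is a $k$-minimal function with boundary values $\varphi$.}
The function $g:=\inf_{z_0\in\partial\Omega}L^+_{z_0}$ equals $\varphi$ on $\partial\Omega$ and is $Q$-Lipschitz. It therefore belongs to
\[
\mathscr K:=\big\{v\in\lip(\overline\Omega):v=\varphi\text{ on }\partial\Omega,\ |Pv|\le k\text{ a.e.\ in }\Omega\big\}.
\]
If $v\in\mathscr K$, then $v-g\in\lip_0(\Omega)$ and $\lip(v-g)=\norm{Pv-Pg}_{L^\infty(\Omega)}\le2k$. By the Arzel\`a--Ascoli theorem, some minimizing sequence $(u_j)$ for $\area$ in $\mathscr K$ converges uniformly to a function $u\in\lip(\overline\Omega)$. Being bounded, $Pu_j$ converges to $Pu$ weakly$^*$ in $L^\infty$, hence also weakly in $L^1$. By the lower semicontinuity of the two norms, $u$ belongs to $\mathscr K$ and minimizes $\area$ there. Thus $u$ is $k$-minimal in $\Omega$.

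\smallskip
\emph{Step 2: $\lip(u)\le\overline Q$.}
The functions $L^\pm_{z_0}$ are $k$-minimal in $\Omega$ by Lemma \ref{lem:basic}(iii). Proposition \ref{prop:comp} gives $L^-_{z_0}\le u\le L^+_{z_0}$ in $\overline\Omega$, whence
\begin{equation}\label{eq:boundary}
|u(z)-u(z_0)|\le Q|z-z_0|\qquad\text{for all }z\in\overline\Omega,\ z_0\in\partial\Omega.
\end{equation}
Now let $z$ and $z+\tau$ be any two points of $\Omega$. By Lemma \ref{lem:basic}(i) and (ii), $u$ and $u_\tau$ are $k$-minimal in $U:=\Omega\cap(\Omega-\tau)$, which contains $z$. By Proposition \ref{prop:comp} there is $\zeta\in\partial U$ with $u_\tau(z)-u(z)\le u_\tau(\zeta)-u(\zeta)$, that is,
\[
u(z+\tau)-u(z)\le u(\zeta+\tau)-u(\zeta)+2\tau^*\cdot(\zeta-z).
\]
The points $\zeta$ and $\zeta+\tau$ lie in $\overline\Omega$, and at least one of them lies on $\partial\Omega$. By \eqref{eq:boundary}, the right-hand side is at most $(Q+2\diam\Omega)|\tau|=\overline Q|\tau|$.

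\smallskip
\emph{Step 3: $u$ is the only minimizer in $\BV(\Omega)$.}
By Step 2, $|Pu|\le M<k$ a.e. Hence, for every $w\in C_c^\infty(\Omega)$, we have $u+sw\in\mathscr K$ for all small $s>0$, and Proposition \ref{prop:key} applies to $u$ and $w$.

Let $v\in\BV(\Omega)$. Lemma \ref{lem:approx}, applied to $Pu$ and $v-u$, provides $w_\varepsilon\in C_c^\infty(\Omega)$ such that $w_\varepsilon\to v-u$ in $L^1(\Omega)$ and the numbers $a_\varepsilon:=\area(u+w_\varepsilon)$ satisfy $\limsup_{\varepsilon\to0^+}a_\varepsilon\le\area_\varphi(v)$. By Proposition \ref{prop:key},
\[
a_\varepsilon\ge\area(u)\qquad\text{and}\qquad8n^2\norm{w_\varepsilon}_{L^1(\Omega)}^2\le M^2a_\varepsilon\big(a_\varepsilon-\area(u)\big).
\]
Letting $\varepsilon\to0^+$, we obtain $\area_\varphi(v)\ge\area(u)$ and
\begin{equation}\label{eq:stab}
8n^2\norm{v-u}_{L^1(\Omega)}^2\le M^2\,\area_\varphi(v)\big(\area_\varphi(v)-\area(u)\big)\qquad\text{for all }v\in\BV(\Omega).
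\end{equation}
If $v_{|\partial\Omega}=\varphi$, then $\area_\varphi(v)=\area(v)$. So $\area(v)\ge\area(u)$, and by \eqref{eq:stab} equality forces $v=u$ a.e. Thus $\hat u:=u$ is the unique solution of \eqref{eq:problem}.
\end{proof}

In $\bbH^1$ the minimizer need not be of class $C^1$, as an example in \cite[Section 6]{PSTV} shows. We end by checking that the exponent in \eqref{eq:stab} is optimal.

\begin{es}
Let $\varphi=0$. Taking $L^\pm_{z_0}=0$ in Step 2, we see that $\hat u=0$. Fix a nonzero $w\in C_c^\infty(\Omega\setminus\{0\})$. Since $\xva$ does not vanish on $\spt w$, the function $s\mapsto\area(sw)$ is smooth near its minimum point $s=0$, and so $\area(sw)-\area(0)=O(s^2)$. On the other hand, $\norm{sw-\hat u}_{L^1(\Omega)}=|s|\,\norm{w}_{L^1(\Omega)}$. Hence the square on the left-hand side of \eqref{eq:stab} cannot be replaced by a smaller power, whatever the constant.
\end{es}

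\end{document}
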